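# Relaxed Gradient Projection and the Exact Limits of Approximate Projections in Compressed Sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how inaccurate a projection oracle may be before compressed sensing over an arbitrary, possibly nonconvex, model becomes infeasible. Let $\alpha,\beta$ be the embedding constants of the sampling matrix $A$, let the projections be $(1+\epsilon)$-approximate, and put $\eta=1-(1+\epsilon)^{-2}$. We prove that a relaxed projected gradient iteration converges globally, linearly and stably whenever $\eta\|A\|^2<\alpha$ and $\beta<(2-\eta)\alpha$. This region strictly contains the one obtained by Golbabaee and Davies. It is also optimal: if either inequality is strictly reversed, every algorithm that sees the model only through the oracle needs, in the worst case, a number of queries exponential in the dimension.

For data driven compressed sensing we go beyond this barrier by using the structure of the model. We weaken the embedding condition, and we give a cover tree search whose cost is logarithmic in the aspect ratio of the dataset and independent of the compression ratio.

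## I. Introduction

Compressed sensing (CS) seeks a signal $x^*$ in a model $\mathcal C\subseteq\mathbb R^n$ from $m$ measurements $y\approx Ax^*$. A standard approach applies the iterative projected gradient (IPG) algorithm to

$$\min_{x\in\mathcal C}\ f(x):=\tfrac12\|y-Ax\|^2 .$$

Projecting onto $\mathcal C$ is often the expensive step, so it matters how roughly this step may be carried out.

Golbabaee and Davies [1] studied the question for arbitrary sets. They assume a *hybrid embedding*, made of a uniform upper and a local lower Lipschitz bound:

$$\|A(x-x')\|^2\le\beta\|x-x'\|^2\quad\forall x,x'\in\mathcal C,\tag{ULE}$$

$$\|A(x-x^*)\|^2\ge\alpha\|x-x^*\|^2\quad\forall x\in\mathcal C.\tag{LLE}$$

With additive errors in the gradient and the projection, they prove linear convergence when $\beta<2\alpha$ [1, Theorem 1]. With $(1+\epsilon)$-approximate projections, they require that for some $\delta\in[0,1)$

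$$(2\epsilon+\epsilon^2)\|A\|^2\le\delta^2\alpha\qquad\text{and}\qquad\beta<\big(1+(1-\delta)^2\big)\alpha\tag{1}$$

[1, Theorem 2]. Condition (1) never holds for $\epsilon\ge\sqrt2-1$, and it forces an almost perfect isometry when $\delta$ is near one. They leave open whether a modified algorithm can avoid the restriction on $\epsilon$, in particular for data driven models.

### A. Contributions

Write $\eta=1-(1+\epsilon)^{-2}$.

1. **A larger recovery region.** Averaging each projection with the previous iterate gives linear convergence under
$$\eta\|A\|^2<\alpha\qquad\text{and}\qquad\beta<(2-\eta)\alpha.\tag{2}$$
The result covers multiplicative and additive projection errors, gradient errors and noise simultaneously (Theorem 1 and Corollary 1). For example, if $\epsilon=0.1$ and $\|A\|^2=4\alpha$, then (1) needs $\beta/\alpha<1.007$, whereas (2) allows $\beta/\alpha<1.826$.

2. **A converse for all algorithms.** Neither inequality in (2) can be improved by any method, randomized or adaptive, that makes subexponentially many oracle calls (Theorem 2). This yields an exact phase transition at $m/n=\eta$ (Corollary 2).

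3. **Data driven CS at any compression ratio.** For products of point clouds, the constant $\beta$ in the condition $\beta<2\alpha$ can be replaced by a single-column constant. A different cover tree search then removes the dependence on $\|A\|$ (Theorem 3).

### B. Paper organization

Section II discusses earlier work, and Section III defines the oracles and the algorithm. The main results are stated in Section IV and proved in Section V. Section VI treats data driven CS, and Section VII concludes.

## II. Related works

Garg and Khandekar [2] analysed hard thresholding under the restricted isometry property (RIP) with constant below $1/3$, which corresponds to $\beta<2\alpha$. Blumensath [3] treated general unions of subspaces under $\beta<1.5\alpha$. Multiplicative projection errors were studied for sparse models by Giryes and Elad [4]. For arbitrary sets, (1) is the best condition known to us. It is used again in [5], [6], and [6] adds an adaptive step size. (The quotation in [5] has $\epsilon+\epsilon^2$ in place of $2\epsilon+\epsilon^2$. Theorem 2 shows that the factor 2 is needed.)

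More recently, Traonmilin, Aujol and Guennec [7] analysed generalized projections through a restricted Lipschitz constant, and [8] extends this to model errors and approximate projections. These works assume that $\|(I-\mu A^TA)v\|/\|v\|$ is small on $\mathcal C-\mathcal C$, which is stronger than an RIP with the same constant. We compare with them in Remark 1.

The earlier negative results that we know concern particular iterations. Hegde, Indyk and Schmidt [9] show that model-based hard thresholding stalls against an oracle that keeps returning zero, and they repair it with a second, "head", oracle. Our first hard instance uses their zero-returning oracle. A two-dimensional example on which IPG diverges appears in [1]. Liu and Barber [10] find the exact admissible condition numbers within the class of iterative thresholding methods. Our converse holds for all algorithms. It hides a random direction, as is customary in oracle complexity [11]; see [12] for recent lower bounds for weak proximal oracles in convex optimization.

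Averaging the iterates is the classical Krasnosel'skii–Mann device. Gupta et al. [13] use it with learned projections to obtain convergence to local minimizers. Allen-Zhu et al. [14] and Ding, Zhang and Chen [15] combine a long gradient step with averaging for low-rank problems, and our iteration has the same form as theirs. Their analyses assume strong convexity on a set containing the averaged iterates, such as matrices of higher rank. We need the embedding on $\mathcal C$ only, because we track the variance of the points being averaged. This variance is closely related to the quadratic envelope of the indicator function of $\mathcal C$ [16].

## III. Preliminaries

Throughout, $\mathcal C$ has at least two points, $x^*\in\mathcal C$, and $w=\|y-Ax^*\|$. Vector norms are Euclidean and matrix norms are spectral. We fix $L\ge\|A\|^2$ and $\epsilon\ge0$, and write

$$c=(1+\epsilon)^2,\qquad\eta=1-1/c .$$

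For a random vector $U$, let $\operatorname{Var}U=\mathbb E\|U-\mathbb EU\|^2$.

### A. Approximate oracles

At iteration $k$, the gradient oracle returns $\widetilde\nabla f(x)$ with $\|\widetilde\nabla f(x)-\nabla f(x)\|\le\nu_g^k$. The projection oracle returns a point $\widetilde{\mathcal P}(z)\in\mathcal C$ with

$$\|\widetilde{\mathcal P}(z)-z\|^2\le c\,\operatorname{dist}(z,\mathcal C)^2+(\nu_p^k)^2 .\tag{3}$$

The fixed precision (FP) and progressive fixed precision (PFP) oracles of [1] have $\epsilon=0$, with constant and decaying errors respectively. A *$(1+\epsilon)$-approximate projection* has $\nu_p^k=0$.

### B. Relaxed inexact IPG

Given $x^0\in\mathcal C$, a step size $\mu>0$ and a relaxation parameter $\lambda\in(0,1]$, we iterate

$$u^k=\widetilde{\mathcal P}\big(x^{k-1}-\mu\widetilde\nabla f(x^{k-1})\big),\qquad x^k=(1-\lambda)x^{k-1}+\lambda u^k .\tag{4}$$

The choice $\lambda=1$ is the inexact IPG of [1]. For $\lambda<1$ the iterates may leave $\mathcal C$. If a point of $\mathcal C$ is wanted, one more oracle call at $x^k$, with additive error $\nu_p$, gives one within $(2+\epsilon)\|x^k-x^*\|+\nu_p$ of $x^*$.

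## IV. Main results

### A. Averaged linear embeddings

The iterates of (4) are averages of model points, and $A$ need not be injective on such averages. We allow the lower embedding to fail there by an amount proportional to the variance.

**Assumption 1.** Property (ULE) holds with constant $\beta$. Moreover, there are $\alpha>0$ and $b\ge0$ such that every finitely supported random vector $U$ with values in $\mathcal C$ satisfies

$$\|\mathbb EU-x^*\|^2\le\frac1\alpha\|A(\mathbb EU-x^*)\|^2+b\operatorname{Var}U .\tag{5}$$

Taking $U$ constant gives (LLE), so $\alpha\le\beta$. Conversely, the hybrid embedding implies (5), often with room to spare.

**Proposition 1.**

* **(a)** (ULE) and (LLE) imply (5) with the same $\alpha$ and with $b=\beta/\alpha-1$.
* **(b)** If $MA$ has a hybrid embedding with constants $\alpha',\beta'$ for some matrix $M$, then $A$ satisfies (5) with $\alpha=\alpha'/\|M\|^2$ and $b=\beta'/\alpha'-1$.
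* **(c)** Let $\mathcal C=\mathcal C_1\times\dots\times\mathcal C_J$ satisfy (LLE). Let $\beta_1$ be the constant in (ULE) restricted to pairs that differ in one factor only. Then (5) holds with $b=\beta_1/\alpha-1$.
* **(d)** If $\mathcal C$ is convex, then (LLE) implies (5) with $b=0$.

### B. Linear convergence of relaxed inexact IPG for CS recovery

**Theorem 1.** *Let Assumption 1 hold, let $0<\mu\le1/\alpha$, and put $p=\lambda\mu\beta$. Assume $p\le1$, with $p<1$ if $\lambda<1$. Define*

$$q_1=1-\lambda\Big[c\Big(2-\frac1{\mu\alpha}\Big)-(c-1)\mu L\Big],\qquad q_2=(1-\lambda)\Big(1+\lambda\,\frac{p+cb}{1-p}\Big),$$

*where $q_2=0$ if $\lambda=1$. If $\rho:=\sqrt{\max\{q_1,q_2\}}<1$, then the iterates (4) satisfy*

$$\|x^k-x^*\|\le\Big(\rho^{2k}\Phi_0^2+\frac{\lambda}{\mu\alpha}\sum_{i=1}^k\rho^{2(k-i)}(\nu_p^i)^2\Big)^{1/2}+\sum_{i=1}^k\rho^{k-i}\big(\kappa_g\nu_g^i+\kappa_ww\big),\tag{6}$$

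*where*

$$\Phi_0=\frac{\|A(x^0-x^*)\|}{\sqrt\alpha},\qquad\kappa_g=\frac2\alpha+\sqrt{\frac{(c-1)\lambda\mu}{\alpha}},\qquad\kappa_w=\frac2{\sqrt\alpha}+\sqrt{\frac{(c-1)\lambda\mu L}{\alpha}} .$$

In particular, geometrically decaying errors $\nu_p^k,\nu_g^k$ give linear convergence to within $\kappa_ww/(1-\rho)$ of $x^*$. The next statement says when $\rho<1$ can be achieved.

**Corollary 1.** *Let Assumption 1 hold, and suppose that*

$$g_1:=c\,(1-\eta L/\alpha)>0\qquad\text{and}\qquad g_2:=1-cb>0 .$$

*Then Theorem 1 applies with $\mu=1/\alpha$ and $\lambda=g_2\alpha/(4\beta)$, and*

$$\rho^2\le1-\lambda\min\{g_1,\ g_2/2\}.$$

*In particular, the hybrid embedding together with (2) guarantees stable linear convergence.*

**Remark 1.** Proposition 1 gives more than (2) for structured problems. For convex models no bound on $\beta/\alpha$ is needed. In part (b), the algorithm is run on $A$ itself and never uses $M$.

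As an example, suppose $\|(I-\mu' A^TA)v\|\le\theta\|v\|$ on $\mathcal C-\mathcal C$ for some $\mu'$. For exact Euclidean projections onto a general set, [7, Theorem 2.1 and Lemma 3.6] give recovery when $\theta<1/2$. Let $\Pi=A^\dagger A$. Since $(I-\Pi)v=(I-\Pi)(I-\mu'A^TA)v$, part (b) applies with $M=A^\dagger$, $\alpha'=1-\theta^2$ and $\beta'=1$. So $\theta<1/\sqrt2$ suffices, at a rate that depends on the conditioning of $A$. The same range would follow from [1] after whitening the system; iteration (4) needs no whitening.

**Remark 2.** Theorem 1 also sharpens the analysis of the unrelaxed algorithm. Take $\lambda=1$, $(2\alpha)^{-1}<\mu\le\beta^{-1}$, $L=\|A\|^2$ and $\delta^2=(c-1)L/\alpha$. Then

$$\rho\le\sqrt{\frac1{\mu\alpha}-1+\delta^2},\qquad\text{whereas [1] has}\qquad\rho=\sqrt{\frac1{\mu\alpha}-1}+\delta .$$

The constants $\kappa_g,\kappa_w$ are no larger than those in [1]. A constant error $\nu_p$ is amplified by $(1-\rho^2)^{-1/2}$ instead of $(1-\rho)^{-1}$. The only cost is that $\Phi_0$ may exceed $\|x^0-x^*\|$, by a factor of at most $\sqrt2$.

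#### A converse example for the unrelaxed algorithm

IPG with a constant step size does not cover the region (2). Fix $0<\eta<1/4$ and $L=3/(4\eta)$. Let $A$ be block diagonal and $\mathcal C=\mathcal C_1\times\mathcal C_2$, where

$$A_1=[\sqrt L\ \ 0],\qquad x_1^*=\big(L^{-1/2},\sqrt{1-1/L}\big),\qquad\mathcal C_1=\{0,x_1^*\},$$

$$A_2=[\sqrt7/2\ \ 0],\qquad x_2^*=(0,\sqrt3/2),\qquad\mathcal C_2=\{(1,0),(-1,0),x_2^*\}.$$

Here $\alpha=1$, $\beta=7/4$ and $\|A\|^2=L$, so (2) holds. Take $y=Ax^*$ and $\lambda=1$, start the two blocks at $0$ and $(1,0)$, and project blockwise.

The first block queries $(\mu\sqrt L,0)$. The answer $0$ is admissible if $\mu^2L\le c(\mu^2L-2\mu+1)$, that is, if $\frac34\mu^2-2\mu+1\ge0$. So this block can stall forever when $\mu\le2/3$.

When $\mu>2/3$, the second block queries $(-r,0)$ with $r=7\mu/4-1>1/6$. The nearest model point is $(-1,0)$, because $(1-r)^2<r^2+3/4$. By symmetry this block oscillates forever. Hence every constant step size fails.

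### C. A converse for all algorithms

An *oracle algorithm* is given $A$, $y$ and all the constants, and learns about $\mathcal C$ only by calling the projection oracle. It may be randomized, may choose its queries adaptively, and has unlimited computing power. Its output is any $\hat x\in\mathbb R^n$.

**Theorem 2.** *Let $0<\alpha\le\beta\le L$ and $\epsilon\ge0$ satisfy*

$$\eta L>\alpha\qquad\text{or}\qquad\beta>(2-\eta)\alpha .$$

*There is $\tau>0$, depending only on these four numbers, with the following property. For every $N\ge1$ there are a matrix $A$ with at most $3N+1$ columns and $\|A\|^2\le L$, and a random triple $(\mathcal C,x^*,\widetilde{\mathcal P})$, such that:*

* *$0\ne x^*\in\mathcal C$, and $\widetilde{\mathcal P}$ is a $(1+\epsilon)$-approximate projection onto $\mathcal C$;*
* *$\alpha\|x-x'\|^2\le\|A(x-x')\|^2\le\beta\|x-x'\|^2$ for all $x,x'\in\mathcal C$;*
* *every oracle algorithm that receives $y=Ax^*$ and makes at most $T$ queries satisfies*

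$$\mathbb P\Big(\|\hat x-x^*\|\ge\frac{\|x^*\|}{2+\epsilon}\Big)\ge1-2(T+1)e^{-N\tau^2/2}.$$

**Remark 3.** At $\epsilon=0$, Theorem 2 shows that no oracle algorithm improves the condition $\beta<2\alpha$, even with exact projections and a uniform embedding.

For $\epsilon>0$ it closes a quadratic gap. Condition (1) allows $\epsilon$ of order $\alpha/L$, while the example in [1] excludes only $\epsilon$ of order $\sqrt{\alpha/L}$. When $\beta=\alpha<L$, the true threshold is $\epsilon=(1-\alpha/L)^{-1/2}-1$, which is about $\alpha/(2L)$ for $\alpha\ll L$.

**Corollary 2.** *Fix $\epsilon>0$, and let $n\to\infty$ with $m/n\to\gamma\in(0,1)$.*

* **(i)** *Let $\gamma>\eta$. Let $\mathcal C$ be any finite set with $\log\#\mathcal C=o(n)$, and let $A$ be uniformly distributed among matrices with orthonormal rows. With probability tending to one, (6) holds for all $x^*\in\mathcal C$ and all oracles, with $\lambda=1$, a suitable $\mu$, and $\rho$ bounded away from one.*
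* **(ii)** *Let $\gamma<\eta$. Let $A$ be any $m\times n$ matrix, let $x^*$ be uniform on the unit sphere, and let $\mathcal C=\{0,x^*\}$ and $y=Ax^*$. For a suitable $(1+\epsilon)$-approximate projection, every oracle algorithm making $e^{o(n)}$ queries has $\|\hat x-x^*\|\ge1/(1+\epsilon)$ with probability tending to one.*

At $\epsilon=0.4$, the value that performs best in most experiments of [1], the transition is at $m/n\approx0.49$. In the setting of (i), condition (1) would require $\gamma\ge0.96$.

## V. Proofs

### A. Proof of Proposition 1

Part (a) is part (b) with $M=I$. For (b), put $B=MA$ and $e=\mathbb EU-x^*$. The lower embedding gives

$$\alpha'\big(\|e\|^2+\operatorname{Var}U\big)=\alpha'\,\mathbb E\|U-x^*\|^2\le\mathbb E\|B(U-x^*)\|^2=\|Be\|^2+\operatorname{Var}(BU).\tag{7}$$

If $U'$ is an independent copy of $U$, then

$$\operatorname{Var}(BU)=\tfrac12\mathbb E\|B(U-U')\|^2\le\tfrac{\beta'}2\mathbb E\|U-U'\|^2=\beta'\operatorname{Var}U .\tag{8}$$

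Together with $\|Be\|\le\|M\|\|Ae\|$, this proves (b).

For (c), both sides of (5) depend only on the marginal laws of the blocks $U_j$. Because $\mathcal C$ is a product, we may therefore take the blocks to be independent. Write $A=[A_1\cdots A_J]$. Applying (8) to each block gives

$$\operatorname{Var}(AU)=\sum_j\operatorname{Var}(A_jU_j)\le\beta_1\operatorname{Var}U .$$

Now use (7) with $B=A$. Note that $\beta_1\ge\alpha$, as one sees by changing one block of $x^*$.

For (d), apply (LLE) to $\mathbb EU\in\mathcal C$. ∎

### B. Proof of Theorem 1

Put $t=\mu\alpha\in(0,1]$. We first represent each iterate as a mean. Let $U_0=x^0$, and let $U_k$ equal $u^k$ with probability $\lambda$ and $U_{k-1}$ otherwise. Then $U_k$ takes finitely many values in $\mathcal C$, and $\mathbb EU_k=x^k$. Define

$$V_k=\operatorname{Var}U_k,\qquad S_0=0,\qquad S_k=V_{k-1}+\lambda\|u^k-x^{k-1}\|^2 .$$

The law of total variance gives $V_k=(1-\lambda)S_k$. Our potential is

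$$\Phi_k^2=R_k^2+\frac{1-p}{t}S_k,\qquad\text{where}\quad R_k=\frac{\|A(x^k-x^*)\|}{\sqrt\alpha}.$$

For $\lambda<1$, the inequality $q_2<1$ is equivalent to $(1-\lambda)(p+cb)<1-p$. Hence $b(1-\lambda)\le(1-p)/t$, and this also holds for $\lambda=1$. By (5),

$$\|x^k-x^*\|^2\le R_k^2+bV_k\le\Phi_k^2 .\tag{9}$$

**Lemma 1.** *Under the hypotheses of Theorem 1, let $z=x^{k-1}-\mu\widetilde\nabla f(x^{k-1})$. Suppose that $u^1,\dots,u^k\in\mathcal C$ and that $\|u^k-z\|^2\le c\|x^*-z\|^2+\nu^2$. Then*

$$\Phi_k\le\Big(\rho^2\Phi_{k-1}^2+\frac\lambda t\nu^2\Big)^{1/2}+\kappa_g\nu_g^k+\kappa_ww .$$

*Proof.* We drop the index $k-1$ and mark the index $k$ by a plus sign. Let $e=x-x^*$ and $d=u^k-x$, so that $e_+=e+\lambda d$. Write

$$h=\widetilde\nabla f(x)=A^TAe+\zeta,\qquad\zeta=\big(\widetilde\nabla f(x)-\nabla f(x)\big)-A^T(y-Ax^*).$$

*Step 1: the averaging step.* Jensen's inequality and (ULE) give

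$$\|Ad\|^2\le\mathbb E\|A(u^k-U)\|^2\le\beta\big(\|d\|^2+V\big).$$

We expand $t\Phi_+^2=\mu\|Ae+\lambda Ad\|^2+(1-p)(V+\lambda\|d\|^2)$ and use $\lambda^2\mu\beta=\lambda p$ to obtain

$$t\Phi_+^2\le tR^2+(1-p+\lambda p)V+\lambda\big(\|d\|^2+2\mu\langle Ad,Ae\rangle\big).\tag{10}$$

*Step 2: the projection step.* The hypothesis on $u^k$ reads $\|d+\mu h\|^2\le c\|e-\mu h\|^2+\nu^2$. Writing $c=1+(c-1)$ and cancelling $\mu^2\|h\|^2$ gives

$$\|d\|^2+2\mu\langle Ad,Ae\rangle\le\|e\|^2-2tR^2-2\mu\langle d+e,\zeta\rangle+(c-1)\|e-\mu h\|^2+\nu^2 .\tag{11}$$

Let $Z=\|e-\mu A^TAe\|$, so that $\|e-\mu h\|\le Z+\mu\|\zeta\|$. By (9) and $\|A^TAe\|^2\le L\alpha R^2$,

$$Z^2\le(1-2t+t\mu L)R^2+bV .\tag{12}$$

*Step 3: the error terms.* Let $\sigma=\nu_g^k/\alpha+w/\sqrt\alpha$. By (9),

$$\mu|\langle e,\zeta\rangle|\le\mu\big(\nu_g^k\|e\|+w\|Ae\|\big)\le t\sigma\Phi ,$$

and likewise $\mu|\langle e_+,\zeta\rangle|\le t\sigma\Phi_+$. Since $\lambda(d+e)=e_+-(1-\lambda)e$, we get

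$$-2\lambda\mu\langle d+e,\zeta\rangle\le2t\sigma\big(\Phi_++(1-\lambda)\Phi\big).$$

Insert (11) into (10), use $\|e\|^2\le R^2+bV$, and divide by $t$. The result is

$$\Phi_+^2\le P+2\sigma\Phi_++2\sigma(1-\lambda)\Phi+\frac{\lambda(c-1)}t\big(Z+\mu\|\zeta\|\big)^2+\frac\lambda t\nu^2,$$

where

$$P=\Big(1-2\lambda+\frac\lambda t\Big)R^2+\frac{1-p+\lambda p+\lambda b}{t}\,V .$$

Because $t\le1$ and $V=(1-\lambda)S$, we have $P\ge(1-\lambda)\Phi^2$. So $(1-\lambda)\Phi\le\sqrt P$, and therefore

$$(\Phi_+-\sigma)^2\le\big(\sqrt P+\sigma\big)^2+\frac{\lambda(c-1)}t\big(Z+\mu\|\zeta\|\big)^2+\frac\lambda t\nu^2 .$$

The triangle inequality in $\mathbb R^3$ now gives

$$\Phi_+\le\Big(P+\frac{\lambda(c-1)}tZ^2+\frac\lambda t\nu^2\Big)^{1/2}+2\sigma+\sqrt{\frac{(c-1)\lambda\mu}\alpha}\,\|\zeta\| .$$

As $\|\zeta\|\le\nu_g^k+\sqrt L\,w$, the last two terms sum to at most $\kappa_g\nu_g^k+\kappa_ww$.

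*Step 4: contraction.* By (12) and $V=(1-\lambda)S$,

$$P+\frac{\lambda(c-1)}tZ^2\le q_1R^2+\frac{1-p+\lambda(p+cb)}{t}\,V=q_1R^2+q_2\frac{1-p}tS\le\rho^2\Phi^2 .$$

This proves the lemma. ∎

Since $x^*\in\mathcal C$, the oracle (3) satisfies the hypothesis of Lemma 1 with $\nu=\nu_p^k$. Define $F_0=\Phi_0$, $G_0=0$ and

$$F_k^2=\rho^2F_{k-1}^2+\frac\lambda t(\nu_p^k)^2,\qquad G_k=\rho G_{k-1}+\kappa_g\nu_g^k+\kappa_ww .$$

For $F,G\ge0$ and any real $a$, we have $\sqrt{\rho^2(F+G)^2+a^2}\le\sqrt{\rho^2F^2+a^2}+\rho G$. By induction, $\Phi_k\le F_k+G_k$. The right side is the bound in (6), and (9) completes the proof. ∎

### C. Proof of Corollary 1

The stated choices give $\lambda\le1/4$, $p=g_2/4$ and $q_1=1-\lambda g_1$. Moreover,

$$\frac{p+cb}{1-p}=\frac{1-3g_2/4}{1-g_2/4}\le1-\frac{g_2}2 .$$

Hence $q_2\le1-\lambda+\lambda(1-g_2/2)=1-\lambda g_2/2$.

Under the hybrid embedding, take $b=\beta/\alpha-1$ and $L=\|A\|^2$. Then $g_1>0$ and $g_2>0$ are exactly the two inequalities in (2). ∎

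### D. Proof of Theorem 2

Both constructions hide $x^*$ in a random direction of $\ker A$. Let $N=\dim\ker A$, let $\omega$ be uniform on the unit sphere of $\ker A$, and let $z_K$ be the orthogonal projection of $z$ onto $\ker A$. For $\tau\in(0,1)$, call $z$ *blind* if

$$|\langle z,\omega\rangle|\le\tau\|z_K\| .$$

The spherical cap bound [17, Lemma 2.2] states that $\mathbb P(\langle v,\omega\rangle\ge\tau)\le e^{-N\tau^2/2}$ for each unit vector $v\in\ker A$. So a fixed $z$ is blind with probability at least $1-2e^{-N\tau^2/2}$.

**Lemma 2.** *Fix a nonempty closed set $\mathcal C_0$, a vector $a\perp\ker A$ and $s>0$. Put $x^*=a+s\omega$, $y=Ax^*$ and $\mathcal C=\mathcal C_0\cup\{x^*\}$. Suppose that every blind $z$ satisfies*

$$\operatorname{dist}(z,\mathcal C_0)^2\le c\|z-x^*\|^2 .\tag{13}$$

*Then $\mathcal C$ has a $(1+\epsilon)$-approximate projection for which the output of any $T$-query oracle algorithm is blind with probability at least $1-2(T+1)e^{-N\tau^2/2}$.*

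*Proof.* Let $\mathcal P_0(z)$ be the lexicographically first nearest point to $z$ in $\mathcal C_0$. The oracle returns $\mathcal P_0(z)$ when (13) holds, and $x^*$ otherwise. This is a $(1+\epsilon)$-approximate projection onto $\mathcal C$.

Fix the internal randomness of the algorithm, and run it with $\mathcal P_0$ in place of the oracle. Since $y=Aa$, its queries and its output do not depend on $\omega$. By a union bound, they are all blind with the stated probability. On that event the true oracle gives the same answers, one query after another, so the two runs coincide. ∎

**Case 1: $\eta L>\alpha$.** Take $\mathcal C_0=\{0\}$. For the moment let $A$ be arbitrary, and suppose that

$$\|a\|^2+s^2=1\qquad\text{and}\qquad\|a\|^2+\tau^2\le\eta .$$

For blind $z$, the Cauchy–Schwarz inequality gives

$$\langle z,x^*\rangle\le\|a\|\|z-z_K\|+\tau\|z_K\|\le\sqrt\eta\,\|z\| .$$

Consequently

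$$\|z-x^*\|^2\ge\|z\|^2-2\sqrt\eta\,\|z\|+1\ge(1-\eta)\max\{\|z\|^2,1\}.\tag{14}$$

Since $1-\eta=1/c$, this proves (13). It also shows that a blind output has error at least $1/(1+\epsilon)$.

Now choose $A=\sqrt L\,[1\ 0\cdots0]$ with $N+1$ columns, $a=(\sqrt{\alpha/L},0,\dots,0)$ and $\tau^2=\eta-\alpha/L$. Then $\|Ax^*\|^2=\alpha\|x^*\|^2$, so the required embedding holds on $\mathcal C=\{0,x^*\}$. Lemma 2 finishes this case.

**Case 2: $\beta>(2-\eta)\alpha$.** Here $\beta/\alpha-1>1/c$. We can therefore choose $s,\theta>0$ with

$$cs^2>1\qquad\text{and}\qquad s^2+2\theta^2\le\beta/\alpha-1 .$$

We work in $\mathbb R\times\mathbb R^N\times\mathbb R^N\times\mathbb R^N$. Let $A$ be $\sqrt\beta$ times the coordinate projection onto the first three factors, and identify $\ker A$ with the last factor. Take $a=0$ and

$$\mathcal C_0=\big\{\big(\pm1,\ v,\ v',\ \theta(|v|-|v'|)\big):\ v,v'\in\mathbb R^N\big\},$$

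where absolute values are taken entrywise.

*The embedding.* The upper bound holds because $\|A\|^2=\beta\le L$. For the lower bound, it suffices that every difference $e$ of two points of $\mathcal C$ satisfies

$$\|e_K\|^2\le(\beta/\alpha-1)\|e-e_K\|^2 .$$

For two points of $\mathcal C_0$, this holds because $(v,v')\mapsto\theta(|v|-|v'|)$ is $\sqrt2\,\theta$-Lipschitz. For a point of $\mathcal C_0$ and $x^*=(0,0,0,s\omega)$, it follows from

$$\|e_K\|^2\le\big(s+\sqrt2\,\theta\|(v,v')\|\big)^2\le(s^2+2\theta^2)\big(1+\|(v,v')\|^2\big).$$

*Condition (13).* Given $z$, write $z_K=z^+-z^-$ for its positive and negative parts. Put $r=\theta/(1+\theta^2)$ and $\chi=\theta^2/(1+\theta^2)$. The two points

$$\big(1,\ rz^+,\ rz^-,\ \theta rz_K\big)\qquad\text{and}\qquad\big(-1,\ -rz^+,\ -rz^-,\ \theta rz_K\big)$$

belong to $\mathcal C_0$. Averaging their squared distances to $z$ gives

$$\operatorname{dist}(z,\mathcal C_0)^2\le\|z\|^2+1+\big(r^2(1+\theta^2)-2\theta r\big)\|z_K\|^2=\|z\|^2+1-\chi\|z_K\|^2 .$$

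If $z$ is blind, then

$$c\|z-x^*\|^2\ge\|z\|^2+cs^2-2cs\tau\|z_K\|\ge\|z\|^2+cs^2-\frac{c^2s^2\tau^2}{\chi}-\chi\|z_K\|^2 .$$

So (13) holds for any $\tau\in(0,1/2]$ with $c^2s^2\tau^2\le\chi(cs^2-1)$. This choice does not depend on $N$.

Finally, a blind output satisfies

$$\|\hat x-x^*\|^2\ge\|\hat x_K\|^2-2s\tau\|\hat x_K\|+s^2\ge(1-\tau^2)s^2\ge\tfrac34\|x^*\|^2 .$$

Lemma 2 completes the proof. ∎

### E. Proof of Corollary 2

We use the following consequence of [18, Lemma 2.2]. For $\theta\in(0,1)$, the projection of a uniform unit vector onto a fixed $m$-dimensional subspace has squared norm in $[(1-\theta)m/n,\ (1+\theta)m/n]$, with probability at least $1-2e^{-m\theta^2/12}$.

(i) Fix $\theta$. By rotational invariance and a union bound over pairs, with probability tending to one the embedding holds uniformly on $\mathcal C$ with $\alpha=(1-\theta)m/n$ and $\beta=(1+\theta)m/n$. Take $L=1$, $\lambda=1$ and $\mu=1/\beta$. As $n\to\infty$ and then $\theta\to0$,

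$$q_1=1-c\Big(2-\frac\beta\alpha\Big)+\frac{c-1}\beta\ \longrightarrow\ (c-1)\Big(\frac1\gamma-1\Big).$$

The limit is below one exactly when $\gamma>\eta$, so a small fixed $\theta$ suffices.

(ii) Fix $\gamma'\in(\gamma,\eta)$, and let $a$ be the projection of $x^*$ onto the row space of $A$. With probability tending to one, $\|a\|^2\le\gamma'$. Conditionally on $a$, the direction of $x^*-a$ is uniform in $\ker A$, whose dimension is at least $n-m$. Apply (14) and Lemma 2 with $\tau^2=\eta-\gamma'$. ∎

## VI. Application in data driven compressed sensing

### A. Embedding condition in product space

As in [1], let $\widetilde{\mathcal C}\subset\mathbb R^{\tilde n}$ be a finite dataset, and let the signal consist of $J$ columns drawn from it, so that $\mathcal C=\widetilde{\mathcal C}^J$. Assume the hybrid embedding. By Proposition 1(c) and Corollary 1, iteration (4) with exact, FP or PFP oracles satisfies (6) with $\rho<1$ as soon as

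$$\beta_1<2\alpha .\tag{15}$$

Here $\beta_1\le\beta$ concerns changes to a single column only.

Suppose $A$ has RIP constant $\theta$ on $\mathcal C-\mathcal C$, and constant $\theta_1$ on single-column differences. Then (15) holds when $2\theta+\theta_1<1$, whereas [1] asks for $3\theta<1$. For normalized Gaussian matrices, the Johnson–Lindenstrauss bounds on $\theta^2$ and $\theta_1^2$ are of order $J\log(\#\widetilde{\mathcal C})/m$ and $\log(J\#\widetilde{\mathcal C})/m$ respectively. For large $J$, the admissible RIP constant therefore rises from $1/3$ to nearly $1/2$. Jain, Tewari and Dhillon [19] obtained a similar gain for sparse vectors by replacing one coordinate at a time.

### B. An anchored cover tree search

Let $D$ be the doubling dimension of $\widetilde{\mathcal C}$, so that each ball of $\widetilde{\mathcal C}$ is covered by $2^D$ balls of half its radius. Let $\Delta$ be the aspect ratio, that is, the diameter divided by the smallest interpoint distance.

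The $(1+\epsilon)$-approximate search used in [1] has the cost bound $2^{O(D)}\log\Delta+(1/\epsilon)^{O(D)}$ [20], [21]. By Corollary 2, a guarantee based only on the approximation factor needs $\epsilon=O(m/n)$ when $m/n$ is small. The second term then becomes $(n/m)^{O(D)}$.

We avoid this by pruning the tree according to the distance from the *current iterate*, instead of the distance from the query. The resulting multiscale neighbourhoods are of the kind used in navigating nets [21] and in Indyk and Xu's analysis of proximity graphs [22].

A cover tree [20] consists of nested sets $\mathcal N_0\subseteq\dots\subseteq\mathcal N_\ell=\widetilde{\mathcal C}$, where $\mathcal N_0$ is a single root and $\ell\le1+\log_2\Delta$, together with radii $r_i=2^{-i}r_0$. Distinct points of $\mathcal N_i$ are more than $r_i$ apart. Each point of $\mathcal N_{i+1}$ has a parent in $\mathcal N_i$ within distance $r_i$.

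**Anchored search.** The inputs are an anchor $x\in\mathbb R^{\tilde n}$, a query $z\in\mathbb R^{\tilde n}$ and an accuracy $\xi\in(0,1]$.

1. Set $Q_0=\mathcal N_0$.
2. For $i=0,\dots,\ell-1$, let $Q_{i+1}$ consist of the children of those $\psi\in Q_i$ with $\|\psi-x\|\le2(1+1/\xi)r_i$.
3. Return a point of $Q=\bigcup_iQ_i$ nearest to $z$.

**Lemma 3.** *The search visits at most $1+\ell\,(80/\xi)^D$ nodes. For every $\psi\in\widetilde{\mathcal C}$ there is $v\in Q$ with $\|v-\psi\|\le\xi\|x-\psi\|$.*

*Proof.* Each point of $Q_{i+1}$ is within $(3+2/\xi)r_i\le5r_i/\xi$ of $x$. So a nonempty $Q_{i+1}$ lies in a ball of radius $10r_i/\xi$ centred at a data point. After $\lceil\log_2(40/\xi)\rceil$ halvings, this ball is covered by at most $(80/\xi)^D$ balls of radius at most $r_i/4$. Each of them contains at most one point of $\mathcal N_{i+1}$. This proves the first claim.

Let $\psi_i\in\mathcal N_i$ be the ancestors of $\psi=\psi_\ell$, so that $\|\psi_i-\psi\|\le2r_i$. If $\psi\in Q_\ell$, take $v=\psi$. Otherwise let $i<\ell$ be the last index with $\psi_i\in Q_i$. This node was not expanded, so

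$$\|x-\psi\|>2(1+1/\xi)r_i-2r_i=2r_i/\xi .$$

Thus $v=\psi_i$ has the required property. ∎

**Theorem 3.** *Let $\mathcal C=\widetilde{\mathcal C}^J$, and let the hypotheses of Theorem 1 hold for $\epsilon=0$, with rate $\rho<1$. Run (4) with exact gradients. Compute each column of $u^k$ by the anchored search, anchored at the corresponding column of $x^{k-1}$, with $\xi=(1-\rho^2)/20$. Then*

$$\|x^k-x^*\|\le\bar\rho^{\,k}\Phi_0+\frac{3w}{\sqrt\alpha\,(1-\bar\rho)},\qquad\bar\rho=\sqrt{\frac{1+\rho^2}2}.$$

*Each iteration computes $O\big(J(80/\xi)^D(1+\log\Delta)\big)$ distances.*

Under (15), Corollary 1 supplies parameters for which $\xi$ and $\bar\rho$ depend only on $\beta_1/\alpha$ and $\beta/\alpha$. If $\beta<2\alpha$, one may simply take $\lambda=1$, $\mu=1/\beta$ and $\xi=(2-\beta/\alpha)/20$. In neither case does $\|A\|$ or $m/n$ enter.

*Proof.* The cost follows from Lemma 3. For the error bound we use the notation of Lemma 1, with $\sigma=w/\sqrt\alpha$.

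Applying Lemma 3 to each column of $x^*$ gives $v\in\mathcal C$ with

$$\|v-x^*\|\le\xi\|e\|\qquad\text{and}\qquad\|u^k-z\|\le\|v-z\| .$$

Since $x^*-z=-e+\mu A^T(Ax-y)$, property (ULE) and (9) give

$$\begin{aligned}\|v-z\|^2-\|x^*-z\|^2&=\|v-x^*\|^2-2\langle v-x^*,e\rangle+2\mu\langle A(v-x^*),Ax-y\rangle\\&\le3\xi\Phi^2+2\xi\mu\sqrt{\alpha\beta}\,\Phi(\Phi+\sigma)=:\nu^2 .\end{aligned}$$

So Lemma 1 applies with $c=1$ and this $\nu$.

The inequality $q_1<1$ forces $t>1/2$. Hence $\lambda/t<2$ and $\lambda^2\beta/\alpha\le p/t<2$. It follows that

$$\frac\lambda t\nu^2\le6\xi\Phi^2+3\xi\Phi(\Phi+\sigma)\le10\xi\Phi^2+\tfrac94\xi\sigma^2 .$$

Since $\rho^2+10\xi=\bar\rho^{\,2}$ and $\frac94\xi\le1$, Lemma 1 yields

$$\Phi_+\le\big(\bar\rho^{\,2}\Phi^2+\sigma^2\big)^{1/2}+2\sigma\le\bar\rho\,\Phi+3\sigma .$$

Iterating this bound and using (9) completes the proof. ∎

## VII. Conclusion and discussions

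Up to its boundary, (2) is exactly the range of embedding constants in which a $(1+\epsilon)$-approximate projection suffices for efficient recovery over arbitrary models. A single averaging step lets IPG reach all of it. In particular, the restriction on $\epsilon$ noted in [1] cannot be removed by redesigning the outer algorithm. One needs further access to the model, such as the head oracle of [9] or the anchored search of Section VI.

Several questions remain open. We have not treated equality in (2), and we do not claim that the rate in Corollary 1 is optimal. Theorem 2 is a worst-case statement about oracle access, so it does not limit algorithms for explicitly known models or for benign oracles. Finally, we report no experiments, and the constants in Theorem 3 are not optimized. How the anchored search compares in practice with the searches of [1], [6] remains to be tested.
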